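\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}
\title{Concentration of symplectic volumes on dressing orbits\\ via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand\thefootnote{}\footnotetext{\emph{Keywords:} Poisson-Lie groups, dressing orbits, flag manifolds, Liouville measure}}

\begin{abstract}
The dressing orbits of a compact Poisson-Lie group $K$ define cohomologous symplectic forms $\omega_\xi^s$ on $K/T$, which deform the Kostant-Kirillov-Souriau form $\omega^0_\xi$. Alekseev, Hoffman, Lane and Li proved, using cluster coordinates and tropicalization, that the volume of $\omega_\xi^s$ concentrates at the smallest Schubert cell as $s\to-\infty$.

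We give an elementary proof. The trace of $\omega_\xi^0$ with respect to $\omega_\xi^s$ is a positive constant plus $|s|$ times a height function that vanishes only at that cell. Its mean is fixed by cohomology, so the theorem follows from Markov's inequality, with the explicit rate $O(1/|s|)$.
\end{abstract}

\section{Introduction}

Let $K/T$ be the flag manifold of a compact connected Lie group, and write $2m$ for its dimension. Nothing is lost by taking $K$ semisimple and simply connected. The complexification $G$ of $K$ has an Iwasawa decomposition $G=AN_-K$, and $K^*=AN_-$ is the Poisson-Lie group dual to $K$ \cite{LW}. We write $\pi_{K^*}$ for its Poisson structure and $B$ for the positive Borel subgroup of $G$.

Fix $\xi$ in the open positive Weyl chamber $\mathfrak t_+^*$. Using the Killing form $(\cdot,\cdot)$, regard $H=\sqrt{-1}\,\xi$ as an element of $\mathfrak a=\sqrt{-1}\,\mathfrak t$, so that $\alpha(H)>0$ for every positive root $\alpha$. For $s\neq0$, the dressing orbit through $\exp(sH)$ is a symplectic leaf of $s\pi_{K^*}$. The equivariant map with $eT\mapsto\exp(sH)$ pulls its symplectic form back to a form $\omega_\xi^s$ on $K/T$. In the same way, the coadjoint orbit through $\xi$ gives the Kostant-Kirillov-Souriau form $\omega_\xi^0$. It is known that
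\begin{equation}\label{class}
 [\omega_\xi^s]=[\omega_\xi^0]\in H^2(K/T;\mathbb R)\qquad\text{for all } s\in\mathbb R;
\end{equation}
see \cite{GW} and \cite[Theorem 1]{A97}, or Remark \ref{periods} for a direct verification. Thus the total symplectic volume does not depend on $s$. Its distribution does, and is described by the probability measure
\[
 \mu_s(E)=\frac{\vol(E,\omega_\xi^s)}{\vol(K/T,\omega_\xi^s)}.
\]

\begin{Ex}\label{su2}
Let $K=\SU(2)$, let $a=\alpha(H)$, and let $z\in[-1,1]$ be the height on the sphere $K/T$, with $z(eT)=1$. The formula of \cite[Example 1.2]{AHLL} can be written as
\[
 \omega_\xi^0=sa\big(z+\coth(sa)\big)\,\omega_\xi^s .
\]
For $s<0$ the coefficient exceeds $|s|a(1-z)$. Its $\mu_s$-mean is $1$, because the two forms have the same area. So the $\mu_s$-mean of $1-z$ is less than $1/(a|s|)$, and the mass moves to the pole $z=1$ as $s\to-\infty$.
\end{Ex}

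We show that this reasoning works for every $K$. The result is the main theorem of Alekseev, Hoffman, Lane and Li \cite[Theorem 1.3]{AHLL}.

\begin{Thm}[Main Theorem]\label{main}
Fix $\xi\in\mathfrak t_+^*$, $\varepsilon>0$, and an open set $U\subset K/T\cong G/B$ containing the smallest Schubert cell $eB$. There is an $s_0\in\mathbb R$ such that
\[
 \vol(U,\omega_\xi^s)>(1-\varepsilon)\vol(K/T,\omega_\xi^s)\qquad\text{for all }s\leqslant s_0.
\]
\end{Thm}

Let $\rho\in\mathfrak a$ correspond under the Killing form to half the sum of the positive roots. The role of $a(1-z)$ is played by the height function
\[
 f\colon K/T\to\mathbb R,\qquad f(kT)=2(\rho,\,H-\Ad_kH).
\]
Section \ref{background} recalls the formulas that define the symplectic forms. In Section \ref{comparison} we deduce from them the pointwise identity (Proposition \ref{trace})
\begin{equation}\label{key}
 m\,\omega_\xi^0\wedge(\omega_\xi^s)^{m-1}=(c_s-sf)\,(\omega_\xi^s)^m,
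 \qquad c_s=\sum_{\alpha>0}\frac{2s\alpha(H)}{1-e^{-2s\alpha(H)}}>0 .
\end{equation}
Section \ref{height} recalls why $f$ is positive away from $eT$ (Proposition \ref{positive}). The theorem follows at once.

\begin{proof}[Proof of Theorem \ref{main}]
Let $s<0$ and integrate \eqref{key} over $K/T$. By \eqref{class}, the left side has integral $m\int(\omega_\xi^s)^m$. Dividing by $\int(\omega_\xi^s)^m$ gives
\[
 |s|\int_{K/T} f\,d\mu_s=m-c_s<m .
\]
We may assume that the compact set $U^c=(K/T)\setminus U$ is not empty. By Proposition \ref{positive}, $f\geqslant0$ everywhere and $\delta=\min_{U^c}f$ is positive. Hence
\begin{equation}\label{rate}
 \mu_s(U^c)\leqslant\frac1\delta\int_{K/T}f\,d\mu_s<\frac{m}{\delta|s|},
\end{equation}
and we can take $s_0=-m/(\delta\varepsilon)$.
\end{proof}

The order $1/|s|$ in \eqref{rate} cannot be improved in general. In Example \ref{su2}, the hemisphere $z\leqslant0$ has mass $\log(1+\tanh(a|s|))/(2a|s|)$ for $s<0$.

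The proof in \cite{AHLL} compares dressing orbits, in cluster coordinates, with the leaves of the partial tropicalization of $K^*$. It relies on earlier theorems about the convergence of the Poisson structures and the volumes of the tropical leaves, together with an implicit function argument and estimates for minors. It also locates the volume in cluster coordinates, which matters for the authors' program on action-angle coordinates and which we do not address. Another route goes through harmonic analysis. The volume formula of \cite[Section 5]{AMW} identifies the density of $\mu_s$, after the substitution $k\mapsto k^{-1}$, with the normalized square root of the Poisson kernel of $G/K$. One could then quote the Fatou-type theorems for that kernel; see \cite{Sj} and the discussion in \cite{BLP}. Our proof uses none of these results.

The ingredients of our argument have precedents. Lemma \ref{operator} is an operator form of Lu's description of these Poisson structures by dynamical $r$-matrices \cite{Lu00}. On Hermitian symmetric spaces, the analogous operator for the Bruhat-Poisson structure is the Nijenhuis tensor studied in \cite{BQT}. Its trace is a Hamiltonian for the modular vector field, which is generated by a multiple of $\sqrt{-1}\,\rho$ \cite{ELW,Lu00}. The fact that the trace of a closed $2$-form has a cohomological mean is familiar from K\"ahler geometry, where it computes the mean scalar curvature. Our contribution is the observation that this one mean forces concentration.

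\section{Background}\label{background}

Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ for the triangular decomposition of the Lie algebra of $G$, and put $\mathfrak p=\sqrt{-1}\,\mathfrak k$. Let $g\mapsto g^*$ be the antiholomorphic anti-involution of $G$ that restricts to inversion on $K$. On $\mathfrak g$ it acts by $-1$ on $\mathfrak k$ and by $1$ on $\mathfrak p$, and it exchanges $\mathfrak n_+$ and $\mathfrak n_-$. We use matrix notation in $G$. Define a complex linear operator $J$ on $\mathfrak g$ by
\[
 J=\pm1\ \text{ on }\mathfrak n_\pm,\qquad J=0\ \text{ on }\mathfrak h .
\]

\subsection{The adjoint orbit}

We identify $K/T$ with $\mathcal O=\Ad_KH\subset\mathfrak p$ by $kT\mapsto P=\Ad_kH$. For $P\in\mathcal O$, let $P_0\in\mathfrak a$ be its component in $\mathfrak h$. Then
\begin{equation}\label{f}
 f(P)=\sum_{\alpha>0}\big(\alpha(H)-\alpha(P_0)\big).
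\end{equation}
The operator $D=\ad_P$ on $\mathfrak g$ is conjugate to $\ad_H$. It is therefore diagonalizable, and its eigenvalues on its image $D\mathfrak g$ are the $2m$ nonzero real numbers $\pm\alpha(H)$. The tangent space
\[
 T_P\mathcal O=[\mathfrak k,P]=D\mathfrak g\cap\mathfrak p
\]
is a real form of $D\mathfrak g$.

\subsection{Dressing orbits and their symplectic forms}

The dressing action of $k\in K$ sends $\exp(sH)$ to the element $b\in K^*$ with $k\exp(sH)\in bK$. As a function of $P=\Ad_kH$, this element satisfies
\begin{equation}\label{bb}
 bb^*=\exp(2sP).
\end{equation}
The imaginary part $\langle\cdot,\cdot\rangle$ of the Killing form vanishes on $\mathfrak k\times\mathfrak k$, and identifies both $\mathfrak p$ and $\mathfrak a\oplus\mathfrak n_-$ with $\mathfrak k^*$. For $x\in\mathfrak k$, $v\in T_P\mathcal O$ and $s\neq0$, the symplectic forms are given by
\begin{equation}\label{forms}
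 \omega_\xi^0([x,P],v)=\langle x,v\rangle,\qquad
 \omega_\xi^s([x,P],v)=\frac1s\,\big\langle x,\,db(v)\,b^{-1}\big\rangle .
\end{equation}
The first formula is the definition of the Kostant-Kirillov-Souriau form. The second is the standard fact that $\pi_{K^*}$ maps right-invariant $1$-forms to dressing vector fields; equivalently, the inclusion of a dressing orbit is a $K^*$-valued moment map. See \cite{LW}, \cite{A97} and \cite[Section 2.2]{AMW}.

\begin{Rmk}[Conventions]
The pairing is normalized as in \cite{A97}, while \cite{AHLL} uses twice this pairing. Rescaling the pairing, or changing the overall sign in \eqref{forms}, multiplies the Liouville measure of a dressing orbit by a constant and leaves $\mu_s$ unchanged.
\end{Rmk}

\section{Comparing the symplectic forms}\label{comparison}

In this section we prove \eqref{key}. Fix $s\neq0$ and $P\in\mathcal O$. Since both forms are nondegenerate, there is a unique invertible operator $R$ on $T_P\mathcal O$ with
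\[
 \omega_\xi^0(w,u)=\omega_\xi^s(w,Ru)\qquad\text{for all }u,w\in T_P\mathcal O .
\]

\begin{Lem}\label{operator}
For all $u\in T_P\mathcal O$, we have $Ru=sD\coth(sD)\,u+sDJu$.
\end{Lem}

\begin{proof}
Take any tangent vector $v=[y,P]=-Dy$, with $y\in\mathfrak k$, and put
\[
 \theta=db(v)\,b^{-1}\in\mathfrak a\oplus\mathfrak n_-,\qquad u=\frac{\theta+\theta^*}{2s}\in\mathfrak p .
\]
Comparing components in $\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ gives $\theta=s(u-Ju)$ and $\theta^*=s(u+Ju)$. Now differentiate \eqref{bb} along $v$. With $q=\exp(2sP)$, the result is $\theta q+q\theta^*=yq-qy$, that is,
\[
 \theta+e^{2sD}\theta^*=(1-e^{2sD})\,y .
\]
Substituting for $\theta$ and $\theta^*$ yields $s(1+e^{2sD})u=(1-e^{2sD})(y+sJu)$, and so
\begin{equation}\label{tanh}
 su=-\tanh(sD)\,(y+sJu).
\end{equation}
In particular, $u\in D\mathfrak g\cap\mathfrak p=T_P\mathcal O$. Since $\theta-su=\frac12(\theta-\theta^*)$ lies in $\mathfrak k$, the formulas \eqref{forms} give
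\[
 \omega_\xi^s([x,P],v)=\langle x,u\rangle=\omega_\xi^0([x,P],u)\qquad\text{for all }x\in\mathfrak k .
\]
Thus $v=Ru$, and $u=R^{-1}v$ is an arbitrary tangent vector. Applying $D\coth(sD)$ to \eqref{tanh} gives $sD\coth(sD)u=v-sDJu$, as claimed.
\end{proof}

\begin{Pro}\label{trace}
The identity \eqref{key} holds on $K/T$ for all $s\neq0$.
\end{Pro}

\begin{proof}
Choose a Darboux basis $e_1,e_1',\dots,e_m,e_m'$ of $T_P\mathcal O$ for $\omega_\xi^s$. The diagonal entries of $R$ at $e_i$ and at $e_i'$ both equal $\omega_\xi^0(e_i,e_i')$. Hence
\[
 m\,\omega_\xi^0\wedge(\omega_\xi^s)^{m-1}=\sum_{i=1}^m\omega_\xi^0(e_i,e_i')\;(\omega_\xi^s)^m=\tfrac12\Tr(R)\,(\omega_\xi^s)^m .
\]

We compute the trace on the complexification $D\mathfrak g$, using Lemma \ref{operator}. The eigenvalues of $D$ show that $D\coth(sD)$ has trace $2\sum_{\alpha>0}\alpha(H)\coth(s\alpha(H))$. The operator $DJ$ maps all of $\mathfrak g$ into $D\mathfrak g$, so its trace may be computed on $\mathfrak g$. It vanishes on $\mathfrak h$, and for $\alpha>0$ its diagonal entries on the root spaces $\mathfrak g_{\alpha}$ and $\mathfrak g_{-\alpha}$ both equal $\alpha(P_0)$. Therefore
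\[
 \tfrac12\Tr(R)=s\sum_{\alpha>0}\Big(\alpha(P_0)+\alpha(H)\coth\big(s\alpha(H)\big)\Big).
\]
This equals $c_s-sf(P)$, by \eqref{f} and the identity $1+\coth t=2/(1-e^{-2t})$. Each term of $c_s$ is positive because $t$ and $1-e^{-2t}$ have the same sign.
\end{proof}

\begin{Rmk}\label{periods}
The same computation recovers the known fact \eqref{class}. For a simple root $\alpha$, let $\mathfrak l=\mathfrak g_{-\alpha}\oplus\mathfrak h\oplus\mathfrak g_\alpha$, and let $S_\alpha\subset\mathcal O$ be the orbit of $H$ under $\exp(\mathfrak l\cap\mathfrak k)$. These round spheres are the closures of the Schubert cells of real dimension two, so they span $H_2(K/T;\mathbb R)$. For $P\in S_\alpha$, both $D$ and $J$ preserve $\mathfrak l$, so $R$ preserves $T_PS_\alpha=D\mathfrak l\cap\mathfrak p$. The proof above, with $\mathfrak l$ in place of $\mathfrak g$, gives $\omega_\xi^0=t(z+\coth t)\,\omega_\xi^s$ on $S_\alpha$, where $t=s\alpha(H)$ and $z=\alpha(P_0)/\alpha(H)$. The height $z$ is uniformly distributed on $[-1,1]$ for the invariant area form $\omega_\xi^0$. Hence
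\[
 \frac{\int_{S_\alpha}\omega_\xi^s}{\int_{S_\alpha}\omega_\xi^0}
 =\frac1{2t}\int_{-1}^1\frac{dz}{z+\coth t}
 =\frac1{2t}\log\frac{\coth t+1}{\coth t-1}=1 .
\]
\end{Rmk}

\section{The minimum of the height function}\label{height}

The last ingredient is classical, and we include the usual argument.

\begin{Pro}\label{positive}
The function $f$ is nonnegative and vanishes only at $eT$.
\end{Pro}

\begin{proof}
Let $P\in\mathcal O$ be any point where $f$ attains its minimum. Then $0=(\rho,[x,P])=(x,[P,\rho])$ for all $x\in\mathfrak k$, so $[P,\rho]=0$. Since $\rho$ is regular, $P$ lies in $\mathcal O\cap\mathfrak a$, which is the Weyl group orbit of $H$. The Weyl group permutes the positive roots up to sign, so $\sum_{\alpha>0}\alpha(H)=\sum_{\alpha>0}|\alpha(P)|$, and \eqref{f} becomes
\[
 f(P)=\sum_{\alpha>0}\big(|\alpha(P)|-\alpha(P)\big).
\]
Every term is nonnegative, while $f(P)\leqslant f(H)=0$. Thus $P$ is dominant, and so $P=H$.
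\end{proof}

\begin{thebibliography}{99}

\bibitem{A97} A.~Alekseev, \emph{On Poisson actions of compact Lie groups on symplectic manifolds}, J. Differential Geom. \textbf{45} (1997), 241--256. arXiv:dg-ga/9602001.

\bibitem{AHLL} A.~Alekseev, B.~Hoffman, J.~Lane and Y.~Li, \emph{Concentration of symplectic volumes on Poisson homogeneous spaces}, arXiv:1808.06975.

\bibitem{AMW} A.~Alekseev, E.~Meinrenken and C.~Woodward, \emph{Linearization of Poisson actions and singular values of matrix products}, Ann. Inst. Fourier \textbf{51} (2001), 1691--1717. arXiv:math/0012112.

\bibitem{BQT} F.~Bonechi, J.~Qiu and M.~Tarlini, \emph{Complete integrability from Poisson-Nijenhuis structures on compact hermitian symmetric spaces}, arXiv:1503.07339.

\bibitem{BLP} A.~Boyer, G.~Link and Ch.~Pittet, \emph{Ergodic boundary representations}, arXiv:1608.07131.

\bibitem{ELW} S.~Evens, J.-H.~Lu and A.~Weinstein, \emph{Transverse measures, the modular class, and a cohomology pairing for Lie algebroids}, Quart. J. Math. Oxford \textbf{50} (1999), 417--436. arXiv:dg-ga/9610008.

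\bibitem{GW} V.~L.~Ginzburg and A.~Weinstein, \emph{Lie-Poisson structure on some Poisson Lie groups}, J. Amer. Math. Soc. \textbf{5} (1992), 445--453.

\bibitem{Lu00} J.-H.~Lu, \emph{Classical dynamical $r$-matrices and homogeneous Poisson structures on $G/H$ and $K/T$}, Comm. Math. Phys. \textbf{212} (2000), 337--370. arXiv:math/9909004.

\bibitem{LW} J.-H.~Lu and A.~Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. \textbf{31} (1990), 501--526.

\bibitem{Sj} P.~Sj\"ogren, \emph{Convergence for the square root of the Poisson kernel}, Pacific J. Math. \textbf{131} (1988), 361--391.

\end{thebibliography}

\end{document}
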